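# Local-Encoding-Preserving Secure Network Coding: Upper and Lower Bounds on the Field Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guang, Yeung and Fu showed that secure linear network codes for all achievable pairs of rate and security level can share their local encoding kernels at the intermediate nodes, provided the field size exceeds the number of sinks and the number of primary wiretap sets of each size. We ask how large the field has to be. Let $C$ be the smallest minimum cut capacity and $\tau$ the number of sinks. We first construct one code that serves all pairs, over every field of order at least $\tau+\sum_{j\le C-2}\binom{C^3\tau}{j}$, and also over $\mathbb F_{p^{C-1}}$ for every prime power $p>\tau$. For fixed $C\ge3$ the first bound is $O(\tau^{C-2})$, whereas earlier methods give the exponent $\min\{C,2C-4\}$. The main step is that $O(C^3\tau)$ encoding edges suffice for multicast, in place of the known $O(C^3\tau^2)$. Next, we show that large alphabets are unavoidable even when the whole code is designed jointly and may be vector-linear. Some networks with at most $C$ sinks require size $2^{\Omega(C/\log C)}$, and others require size $\tau^{\Omega(\sqrt C)}$. Hence the worst-case number of bits per symbol is $C^{1+o(1)}$ when $C\le\tau\le C^{O(1)}$.

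## I. Introduction

A family of secure linear network codes (SLNCs) is *local-encoding-preserving* if its members differ only in the encoding at the source. Such a family lets the source change the rate $\omega$ and the security level $r$ without reprogramming the network. Let $C$ be the smallest minimum cut capacity between the source and a sink, and let $\tau$ be the number of sinks. Cai and Yeung [2] proved that the achievable pairs are those with $\omega+r\le C$. Guang, Yeung and Fu [1] constructed a local-encoding-preserving family for all these pairs whenever

$$q>\max\{\tau,\ |\mathscr A_r|,\ 1\le r\le C-1\},\tag{1}$$

where $\mathscr A_r$ is the set of primary edge subsets of size $r$ introduced in [3].

The right side of (1) can be arbitrarily large for fixed $C$ and $\tau$. Two earlier methods avoid this dependence on the size of the network. El Rouayheb, Soljanin and Sprintson [4] showed that $q\ge\tau+\binom{2C^3\tau^2}{r-1}$ suffices for a single pair $(C-r,r)$, using the bound of Langberg, Sprintson and Bruck [5] on the number of encoding nodes. Silva and Kschischang [6] showed that any multicast code over $\mathbb F_p$ is made secure at any level by a rank-metric code over $\mathbb F_{p^C}$ at the source. Since $p\ge\tau$ suffices for multicast [7], this gives a local-encoding-preserving family with $q$ of order $\tau^C$ for fixed $C$.

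Less is known about necessity. The converse results of Feldman et al. [8] concern a network code fixed in advance, and the converse in [6] concerns schemes that must work with every network code. When the whole code is designed jointly, the only necessary conditions we know of are polynomial, such as the bound of order $\sqrt\tau$ in [4].

We first improve the sufficient field size (Theorem 2). A single code serves all pairs with $r\le R$ as soon as

$$q\ge\tau+\sum_{j=0}^{R-1}\binom{C^3\tau}{j}.$$

For fixed $C$ and $R\ge2$ this halves the exponent of $\tau$ in [4]. For the whole region it gives $O(\tau^{C-2})$. The reason is that the number of encoding edges is linear in $\tau$ (Lemma 3). The bound in [5] is quadratic, and the examples given there show that linear growth is necessary. We also lower the extension degree in [6] from $C$ to $C-1$ when $p>\tau$. Unlike [1], which accepts a prescribed code at the intermediate nodes, we choose that code, and on a particular network (1) may still be the smaller bound.

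Next, we prove two lower bounds for jointly designed codes. Security level $r$ can force alphabet size $2^{\Omega(r/\log r)}$ on a network that has at most $r$ sinks and a binary multicast code (Theorem 4). With $\tau\ge12$ sinks, the size $\tau^{\Omega(\sqrt C)}$ can be forced (Theorem 7). When $C\le\tau\le C^{O(1)}$, our bounds determine the worst-case value of $\log q$ up to a factor $O(\log^2C)$. We do not determine it up to a constant factor.

Section II fixes the model, and Section III contains the constructions. Sections IV and V prove the two lower bounds. Section VI combines the results, and Section VII states what remains open.

## II. Preliminaries

The network $G=(V,E)$ is a finite directed acyclic multigraph with unit-capacity edges, a source $s$, and a set $T$ of $\tau$ sinks. We assume $C\ge2$ and write $[n]=\{1,\dots,n\}$.

In a $C$-dimensional linear network code over $\mathbb F_q$, the source receives a row vector $\mathbf x\in\mathbb F_q^C$ on imaginary edges $d_1,\dots,d_C$. An edge $e$ carries

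$$y_e=\sum_{d\in\mathrm{In}(\mathrm{tail}(e))}k_{d,e}\,y_d=\mathbf x\cdot\vec f_e .$$

The coefficients $k_{d,e}$ at a node form its local encoding kernel, and $\vec f_e$ is the global encoding kernel of $e$. The code is *decodable* if every sink can recover $\mathbf x$. For an edge set $A$, let $\mathcal L_A=\langle\vec f_e:e\in A\rangle$.

An SLNC of rate $\omega$ and security level $r$ encodes a uniform message $M\in\mathbb F_q^\omega$ together with an independent uniform key generated at the source. Every sink must recover $M$, and the symbols $Y_A$ on any set $A$ of at most $r$ edges must be independent of $M$. The *region* is the set of pairs $(\omega,r)$ with $\omega+r\le C$.

Let $\mathcal B_r\subseteq\mathbb F_q^C$ consist of the vectors whose first $r$ coordinates are zero.

**Definition 1.** A decodable $C$-dimensional code is *$R$-nested* if $\mathcal L_A\cap\mathcal B_{|A|}=\{\vec0\}$ for all $A\subseteq E$ with $|A|\le R$.

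**Lemma 1.** An $R$-nested code yields a local-encoding-preserving family of SLNCs for all pairs in the region with $r\le R$. For $R=C-1$ it serves the whole region.

*Proof.* For the pair $(\omega,r)$, put the key in the first $r$ coordinates of $\mathbf x$, the message in the next $\omega$, and zeros in the rest. This changes only the source.

If $|A|\le r$, then $\mathcal L_A\cap\mathcal B_r=\{\vec 0\}$. Hence the first $r$ rows of the matrix $[\vec f_e:e\in A]$ span its row space, and $Y_A$ is uniform on that space whatever the message. The remaining pair $(0,C)$ carries no message. ∎

## III. Secure Network Coding over Smaller Fields

**Theorem 2.** Let $G$ be any network.

(i) If $1\le R\le C-1$ and $q\ge\tau+\sum_{j=0}^{R-1}\binom{C^3\tau}{j}$, then $G$ has an $R$-nested code over $\mathbb F_q$.

(ii) If $p>\tau$ is a prime power and $q=p^m$ with $m\ge C-1$, then $G$ has a $(C-1)$-nested code over $\mathbb F_q$.

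### A. Approach and Technique

Form an acyclic digraph $\mathcal D$ whose vertices are $d_1,\dots,d_C$ and the edges of $G$, with an arc $(d,e)$ whenever $d\in\mathrm{In}(\mathrm{tail}(e))$. For each sink $t$, fix a set $E_t\subseteq\mathrm{In}(t)$ of size $C$ that is joined to $\{d_1,\dots,d_C\}$ by $C$ vertex-disjoint paths. We call such a system of paths a *linking* for $t$.

Delete arcs one at a time, as long as every sink retains a linking. In the resulting digraph, still called $\mathcal D$, the deletion of any arc destroys all linkings for some sink. A *coding vertex* is a vertex with at least two incoming arcs.

**Lemma 3.** The digraph $\mathcal D$ has at most $\binom{C+1}{2}C(\tau-1)$ coding vertices.

We attach a tensor to each coding vertex and show by triangularity that these tensors are independent. Arguments of this kind were used for cut sparsifiers by Kratsch and Wahlström [9] and by He, Li and Wahlström [10].

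*Proof.* Choose real coefficients on the arcs so that all matrices $F_t=[\vec f_e:e\in E_t]$ are invertible. This is possible because a linking shows that each $\det F_t$ is a nonzero polynomial in the coefficients. Fix a topological order.

For a coding vertex $u$, a *run perturbed at $u$* computes the symbols as usual, except that $1$ is added to $y_u$ before it is passed on. In such a run, $y_e$ equals $\mathbf x\cdot\vec f_e$ plus a term that does not depend on $\mathbf x$. So there is a unique input $\mathbf g_{u,t}$ for which all symbols on $E_t$ vanish. We call this the run $(u,t)$.

Let $v$ be a coding vertex, let $(a,v)$ be an arc, and let $t$ be a sink that needs this arc. By Menger's theorem, a set $X$ of at most $C-1$ vertices meets all paths from the $d_i$ to $E_t$ that avoid $(a,v)$. Let $P$ be the set of vertices reachable from the $d_i$ after $X$ and $(a,v)$ are deleted, and let $\bar P$ be its complement. Then $X\cup E_t\subseteq\bar P$.

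Some path of a linking for $t$ avoids $X$ and therefore uses $(a,v)$. It follows that $a\in P$ and $v\in\bar P\setminus X$. Moreover, $(a,v)$ is the only arc from $P$ to $\bar P\setminus X$, and $\bar P\setminus X$ contains no $d_i$. In particular, all other in-neighbours of $v$ lie in $\bar P$.

Consider a run that is unperturbed or is perturbed at a vertex of $P\cup\{v\}$. Put $\xi=k_{a,v}y_a+1$ if it is perturbed at $v$, and $\xi=k_{a,v}y_a$ otherwise. The symbols on $\bar P$ are a fixed linear function of $\xi$ and the symbols on $X$. Since $F_t$ is invertible, $|X|=C-1$, $k_{a,v}\ne0$, and these $C$ numbers correspond bijectively to the symbols on $E_t$. This has three consequences.

1. For a coding vertex $u\in P$, the run $(u,t)$ vanishes on $\bar P$ and at $a$.
2. The run $(v,t)$ vanishes on $\bar P$ but not at $a$.
3. Some input $\boldsymbol\phi$ gives an unperturbed run with $\xi=1$ that vanishes on $X$. By induction along the order, $\boldsymbol\phi\cdot\vec f_u=0$ for all $u\in\bar P$ preceding $v$, and $\boldsymbol\phi\cdot\vec f_v=1$.

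Take a second arc $(a',v)$, and define $t'$, $P'$ and $\boldsymbol\phi'$ in the same way. Note that $a\in\bar P'$. For a coding vertex $u$, put

$$\Lambda_v(u)=(\boldsymbol\phi\cdot\vec f_u)\,(\boldsymbol\phi'\cdot\vec f_u)\,\big((\mathbf g_{u,t}-\mathbf g_{u,t'})\cdot\vec f_a\big).$$

The last factor is the difference between the values of $y_a$ in the runs $(u,t)$ and $(u,t')$.

Suppose that $u$ precedes $v$. If $u\in\bar P\cup\bar P'$, then one of the first two factors is zero by 3. Otherwise both runs vanish at $a$ by 1. Thus $\Lambda_v(u)=0$. On the other hand, $\Lambda_v(v)\ne0$ by 2 and 3.

Fix a sink $t_0$. For each $v$, the number $\Lambda_v(u)$ is a linear function of the tensor

$$\big(\vec f_u\vec f_u^{\,\top}\big)\otimes(\mathbf g_{u,t''}-\mathbf g_{u,t_0})_{t''\in T\setminus\{t_0\}}.$$

These tensors are therefore linearly independent as $u$ ranges over the coding vertices. They lie in a space of dimension $\binom{C+1}2C(\tau-1)$. ∎

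### B. An Algorithm for Code Construction

We add security constraints to the algorithm of Jaggi et al. [7], as was done for one security level in [4]. Call the $d_i$ and the coding vertices *active*. By Lemma 3 there are at most $C^3\tau$ active vertices.

Fix a linking for each sink. The *front* of a sink consists of the last processed vertex on each of its $C$ paths. We allow the vectors $\vec f_{d_i}$ to be any basis, since a change of basis can be absorbed into the kernel at the source.

**Algorithm 1.** Process the vertices of $\mathcal D$ in topological order, starting with the $d_i$. A vertex that is not active copies the vector of its in-neighbour, or receives $\vec0$ if it has none.

For an active vertex $e$, let $U$ be the span of the vectors of its in-neighbours, with $U=\mathbb F_q^C$ if $e=d_i$. Choose $\vec f_e\in U$ outside the following subspaces.

- (a) If $e=d_i$, the span of $\vec f_{d_1},\dots,\vec f_{d_{i-1}}$. If $e$ is a coding vertex, then for each sink whose linking contains $e$, the span of the vectors on the other $C-1$ paths of its front.
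- (b) For each set $A$ of at most $R-1$ earlier active vertices, the space $\mathcal L_A+\mathcal B_{|A|+1}$, unless this space contains $U$.

**Verification of Algorithm 1:** Rule (a) keeps the vectors of every front a basis, so the code is decodable. We show by induction that $\mathcal L_A\cap\mathcal B_{|A|}=\{\vec0\}$ for every set $A$ of at most $R$ processed active vertices. Consider $A\cup\{e\}$, where $e$ is the new vertex and $|A|=j\le R-1$.

If $\vec f_e\notin\mathcal L_A+\mathcal B_{j+1}$, then

$$\mathcal L_{A\cup\{e\}}\cap\mathcal B_{j+1}=\mathcal L_A\cap\mathcal B_{j+1}=\{\vec0\}.$$

Otherwise $U\subseteq\mathcal L_A+\mathcal B_{j+1}$. This space has dimension less than $C$, so $e$ is a coding vertex. Every nonzero vector on an in-neighbour of $e$ equals $\vec f_a$ for an earlier active vertex $a$. The induction hypothesis for $A\cup\{a\}$ gives $\vec f_a\in\mathcal L_A$. Hence $\mathcal L_{A\cup\{e\}}=\mathcal L_A$, and the claim again follows.

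Every nonzero global encoding kernel is the vector of an active vertex, so the code is $R$-nested.

**Field Size of Algorithm 1:** No subspace in (a) contains $U$. For a coding vertex, this is because its predecessor on the linking belongs to the front. Thus each step avoids at most $\tau+\sum_{j<R}\binom{C^3\tau}{j}$ proper subspaces of $U$. A vector space over $\mathbb F_q$ is not the union of $q$ or fewer proper subspaces. This proves Theorem 2(i).

*Proof of Theorem 2(ii).* By (i), there is a $1$-nested code over $\mathbb F_p$. In it, every nonzero $\vec f_e$ has a nonzero first coordinate. We regard this code as a code over $\mathbb F_q$ and adapt the rank-metric construction of [6].

Let $\beta_1=0$, and let $\beta_2,\dots,\beta_C\in\mathbb F_q$ be linearly independent over $\mathbb F_p$. Put

$$\vec b_j=\big(\beta_1^{p^{j-1}},\dots,\beta_C^{p^{j-1}}\big)^\top,\qquad 1\le j\le C-1 .$$

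For $\mathbf x\in\mathbb F_p^C$ we have $\mathbf x\cdot\vec b_j=(\mathbf x\cdot\vec b_1)^{p^{j-1}}$. Let $K\subseteq\mathbb F_p^C$ be a subspace of dimension at least $k$ that does not contain $(1,0,\dots,0)$. Then $\mathbf x\mapsto\mathbf x\cdot\vec b_1$ is injective on $K$. A nonzero polynomial $\sum_{j\le k}c_jz^{p^{j-1}}$ has fewer than $p^k$ roots. So no nontrivial combination of $\vec b_1,\dots,\vec b_k$ is orthogonal to $K$.

Taking $K=\{\mathbf x:x_1=0\}$ shows that $\vec b_1,\dots,\vec b_{C-1}$ are independent. Next let $|A|=r$ with $1\le r\le C-1$ and $\mathcal L_A\neq\{\vec0\}$. Taking $K=\{\mathbf x:\mathbf x\cdot\vec f_e=0,\ e\in A\}$ shows that

$$\mathcal L_A\cap\langle\vec b_1,\dots,\vec b_{C-r}\rangle=\{\vec0\}.$$

Complete the $\vec b_j$ to a basis by a vector $\vec b_C$, and let $Q=[\vec b_C\ \cdots\ \vec b_1]$. Replacing every $\vec f_e$ by $Q^{-1}\vec f_e$ changes only the source and gives a $(C-1)$-nested code. ∎

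## IV. A Lower Bound for High Security Levels

Our lower bounds apply to a wider class of codes. A *vector-linear* code has as its alphabet a vector space $\mathbb V$ of size $q$ over a prime field, and all its encoding maps are linear over that field. The message is uniform on $\mathbb V^\omega$, and the key at the source may have any length. Scalar SLNCs over $\mathbb F_q$ are a special case.

**Theorem 4.** There are absolute constants $c_0>0$ and $r_0$ with the following property. For all $r_0\le r<C$, there is a network with smallest minimum cut capacity $C$, at most $r$ sinks, and a decodable $C$-dimensional binary code, on which every vector-linear SLNC of rate $C-r$ and security level $r$ satisfies

$$\log_2q\ \ge\ c_0\,\frac r{\log_2r}.$$

### A. Two-Layer Networks

In a *two-layer network*, the source has exactly $C$ outgoing edges. They carry symbols $x_1,\dots,x_C$, called *variables*, and end at distinct relay nodes. A *coding edge* is specified by a set of variables. Its tail is a new node fed by the relays of those variables, and its head is a new relay. Each sink has exactly $C$ incoming edges, each from a relay. We describe a sink by listing the variables and coding edges to which it is attached.

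**Lemma 5.** Consider a vector-linear SLNC on a two-layer network, with $\omega\ge1$ and $\omega+r=C$.

(i) The vector $x=(x_1,\dots,x_C)$ is uniform on $\mathbb V^C$, the symbols at each sink determine $x$, and $M=\mu(x)$ for a linear map $\mu$.

(ii) Let $K$ be the set of all $x$ for which $r$ given edges carry zero. If $|K|=q^\omega$, then $\mu$ maps $K$ bijectively onto $\mathbb V^\omega$.

*Proof.* Measure entropy in base $q$. Split the incoming edges of a sink into sets $A$ and $B$ of sizes $r$ and $\omega$. Security and decodability give

$$\omega=I(M;Y_B\mid Y_A)\le H(Y_B\mid Y_A)\le\omega .$$

Every incoming edge belongs to some such $B$. So each incoming symbol is uniform given the others, and the $C$ symbols are jointly uniform. They are a linear function of $x$, so this function is bijective and $x$ is uniform. The message is determined by $x$, and both are linear in the input of the source. This proves (i).

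Conditioned on $x\in K$, the message is still uniform. Hence $\mu(K)=\mathbb V^\omega$, which proves (ii). ∎

### B. Proper Cycles

We will turn a leak into a cycle in an auxiliary graph. Cycles in labelled graphs were used to bound field sizes by Kane, Lovett and Rao [11]. Their labels lie in an abelian group, whereas ours are affine maps and need not commute.

An *$(m,N)$-cover* is a multigraph whose vertex set is partitioned into $m$ *fibres* of size $N$, indexed by $[m]$. Between any two fibres there are ten perfect matchings, of *types* $1,\dots,10$, and there are no other edges. A path or cycle is *proper* if it meets every fibre at most once and any two consecutive edges have different types. Cycles of length two are allowed.

**Lemma 6.** There are absolute constants $c>0$ and $m_0$ such that every $(m,N)$-cover with $m\ge m_0$ and $\ln N\le cm/\ln m$ contains a proper cycle.

We follow the strategy of Alon, Bucić, Sauermann, Zakharov and Zamir [12] for rainbow cycles, in the short form found by Lin [13]. One passes to an expanding subgraph and bounds the boundary of a reachable set by the effect of adding or deleting one colour. Two additions are needed here. We count each vertex with up to two arrival types, and we cap the contribution of each fibre.

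*Proof.* Take $c=10^{-6}$ and $m$ large. Put $D=m-1$, $L=\ln(mN)$ and $\kappa=D/L$. Then $1\le L\le2cm/\ln m$ and $\kappa\le D$.

*Step 1: an expanding subgraph.* Let $e(X)$ be the number of edges inside $X$. Choose a nonempty vertex set $W$ maximizing $e(W)/|W|-\kappa\ln|W|$, and put $\rho=e(W)/|W|$. Comparison with the whole graph gives $\rho\ge5D-\kappa L=4D$. For nonempty $X\subseteq W$, maximality gives

$$e(X)\le|X|\big(\rho-\kappa\ln(|W|/|X|)\big),\qquad e(W\setminus X)\le\rho\,|W\setminus X| .$$

Hence $W$ has minimum degree at least $4D$, and

$$e(X,W\setminus X)\ge\kappa|X|\ln(|W|/|X|).\tag{2}$$

From now on, all vertices and edges are in $W$. A vertex has at most $D$ edges of each type and at most ten edges to each fibre.

Fix a vertex $\alpha_0$, and let $o$ be its fibre. There are two types that each occur on at least $D/3$ edges at $\alpha_0$. Fix one of them as the *initial type*.

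*Step 2: a capped count of reachable vertices.* Let $A\subseteq[m]\setminus\{o\}$. An *$A$-path* is a proper path of positive length that starts at $\alpha_0$ with an edge of the initial type and has all its internal vertices in fibres of $A$. Let $J_A(\beta)$ be the set of types of the last edges of $A$-paths ending at $\beta$. Put

$$w_A(\beta)=\min\{2,|J_A(\beta)|\},\qquad z_v(A)=\sum_{\beta\text{ in fibre }v}w_A(\beta).$$

We call $\beta$ *reached* if $w_A(\beta)\ge1$.

Let $\theta(A)$ be the largest real $\theta$ with $\sum_v\min\{z_v(A),\theta\}\ge m\theta/80$. At least $D/3$ fibres have $z_v(A)\ge1$, so $\theta(A)\ge1$. By continuity equality holds at $\theta(A)$, and we put

$$S(A)=\sum_v\min\{z_v(A),\theta(A)\}=\frac{m\,\theta(A)}{80},\qquad\Phi(A)=\ln\frac{2|W|}{S(A)} .$$

Then $0\le\Phi(A)\le L$. The quantities $z_v$, $\theta$ and $S$ are nondecreasing in $A$. Consequently

$$S(A')\ge\sum_v\min\{z_v(A'),\theta(A)\}\quad\text{for }A'\supseteq A,\tag{3}$$

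and the reverse inequality holds for $A'\subseteq A$. Define

$$I(A)=\sum_{u\notin A\cup\{o\}}\ln\frac{S(A\cup\{u\})}{S(A)}+\sum_{v\in A}\ln\frac{S(A)}{S(A\setminus\{v\})}.$$

All terms are nonnegative. In Steps 3–5 we prove that

$$\kappa\,\Phi(A)\le4000\,I(A)+20\qquad\text{whenever }|A|+1\le D/10.\tag{4}$$

Fix such an $A$, and omit it from the notation.

*Step 3: heavy fibres.* Call a fibre $u\ne o$ *heavy* if $z_u>\theta/2$ and *light* otherwise. Let $h$ be the number of heavy fibres.

In a heavy fibre $u$, choose a set $Y$ of reached vertices with $\theta/4\le|Y|\le\theta$. Fix an $A$-path to each of them. Each vertex of $Y$ has at least $3D$ edges whose type differs from the last type of its path. At most $D$ of these lead to fibres in $A\cup\{o\}$. The remaining edges extend the path to an $(A\cup\{u\})$-path.

Suppose that $n_v$ of these remaining edges enter fibre $v$. Then $z_v(A\cup\{u\})\ge n_v/10$, and $n_v/10\le|Y|\le\theta$. By (3),

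$$S(A\cup\{u\})\ge\frac{2D|Y|}{10}\ge\frac{m\theta}{40}=2S .$$

Thus $u\notin A$, and summing over the heavy fibres gives

$$I\ge h/2.\tag{5}$$

*Step 4: unused edges.* Consider an oriented edge $\alpha\to\beta$ of type $j$, from a light fibre $u$ to a light fibre $v$. Call it *unused* if $J(\alpha)$ contains a type other than $j$, while $j\notin J(\beta)$ and $w(\beta)\le1$. Let $b$ be the number of unused oriented edges. They are of two kinds.

For an edge of the first kind, some $A$-path to $\alpha$ with last type other than $j$ avoids fibre $v$. Then $u\notin A$, and adding $u$ to $A$ increases $w(\beta)$. Let $n_{uv}$ be the number of such edges from $u$ to $v$, and let $b_u=\sum_vn_{uv}$. Adding $u$ increases $z_v$ by at least $n_{uv}/10$. Both $z_v$ and $n_{uv}/10\le z_u$ are at most $\theta/2$. So (3) gives $S(A\cup\{u\})\ge S+b_u/10$. Since $b_u/10\le m\theta/2=40S$,

$$\ln\frac{S(A\cup\{u\})}S\ge\frac{b_u}{410\,S}.$$

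For an edge of the second kind, every such path meets fibre $v$. Then $v\in A$ and $J_{A\setminus\{v\}}(\alpha)\subseteq J_A(\alpha)\cap\{j\}$, so deleting $v$ decreases $w(\alpha)$. Suppose that $b'_v$ such edges enter fibre $v$. Light fibres are below the cap, so the reverse form of (3) gives $S(A\setminus\{v\})\le S-b_v'/10$. Hence

$$\ln\frac S{S(A\setminus\{v\})}\ge\frac{b'_v}{10\,S}.$$

Adding the two kinds, we obtain

$$I\ge b/(410\,S).\tag{6}$$

*Step 5: expansion forces unused edges.* If $h\ge m/160$, then $\kappa\Phi\le D\le320I$ by (5), and (4) holds. Assume now that $h<m/160$.

Let $X_i$ be the set of vertices of weight $i$ in light fibres. Put $X=X_1\cup X_2$ and $Z=|X_1|+2|X_2|$. Then $S/2\le S-h\theta\le Z\le S$, and so $|X|\ge S/4$. Let $b_0\le10(h+1)|X|$ be the number of edges from $X$ to fibres that are not light.

Each $\alpha\in X_1$ has at least $3D$ edges $\alpha\to\beta$ of a type $j\notin J(\alpha)$. For each of them, one of the following holds:

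- it is counted by $b_0$;
- $\beta\in X_2$, and the reversed edge is unused;
- $\beta\in X_1$ and $J(\beta)=\{j\}$, which happens at most $D$ times for each $\beta$;
- the edge itself is unused.

No unused oriented edge is counted twice, so

$$2D|X_1|\le b+b_0.\tag{7}$$

An edge from $X$ to $W\setminus X$ is counted by $b_0$, or is unused, or leaves a vertex $\alpha\in X_1$ along the type in $J(\alpha)$. Thus (2) gives

$$\kappa|X|\ln(|W|/|X|)\le b+b_0+D|X_1|.$$

Since $2|X|=Z+|X_1|$ and $|X|\le Z\le S$,

$$\Phi\le\ln\frac{|W|}{|X|}+\ln\frac{2|X|}Z\le\ln\frac{|W|}{|X|}+\frac{|X_1|}{|X|}.$$

Together with $\kappa\le D$ and (7), this yields $\kappa\Phi|X|\le2(b+b_0)$. Therefore $\kappa\Phi\le8b/S+20(h+1)$, and (4) follows from (5) and (6).

*Step 6: closing the cycle.* Let $\varphi_k$ be the mean of $\Phi(A)$ over the $k$-subsets $A$ of $[m]\setminus\{o\}$. This sequence is nonincreasing. The mean of $I(A)$ over the same subsets is

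$$(D-k)(\varphi_k-\varphi_{k+1})+k(\varphi_{k-1}-\varphi_k)\le D(\varphi_{k-1}-\varphi_{k+1}).$$

For $1\le k\le D/10-1$, inequality (4) now gives

$$\Big(1+\frac1{4000L}\Big)\Big(\varphi_{k+1}-\frac{20}\kappa\Big)\le\varphi_{k-1}-\frac{20}\kappa .$$

With $n=\lfloor D/20\rfloor$, it follows for large $m$ that

$$\varphi_{2n}\le\frac{20}\kappa+L\,e^{-n/(8000L)}\le\frac{20}\kappa+\frac1m<\ln2 .$$

The same argument applies to the other initial type, whose quantities we mark with a prime. Choose a uniformly random pair $A,A'$ of disjoint $2n$-subsets of $[m]\setminus\{o\}$. For some outcome, $\Phi(A)+\Phi'(A')<2\ln2$. Then $S(A)S'(A')>|W|^2$, and hence $S(A)+S'(A')>2|W|$. So some vertex $\beta$ has $w_A(\beta)+w'_{A'}(\beta)\ge3$.

There are therefore an $A$-path and an $A'$-path from $\alpha_0$ to $\beta$ with different last types. Their first types differ as well, and their internal vertices lie in disjoint sets of fibres. Together they form a proper cycle. ∎

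### C. Proof of Theorem 4

**The network.** Let $m=\lfloor r/10\rfloor$ and $\omega=C-r$. The $C$ variables consist of $10m$ *main* variables $x_{v,i}$ with $v\in[m]$ and $i\in[10]$, of $r+1-10m$ *idle* variables, and of $\omega-1$ *free* variables. The coding edges are:

- a *hub* on $x_{v,1},\dots,x_{v,10}$, for each $v$;
- a *link of type $i$* on $x_{u,i},x_{v,i}$, for each $i$ and each pair $u<v$.

For each $i$, one sink receives all hubs and all variables except $x_{1,i},\dots,x_{m,i}$. For each residue modulo $m$, the pairs $u<v$ whose sum has that residue form a matching, and two sinks receive all links of these pairs. The first also receives all variables except those of the smaller endpoints. The second also receives all variables except those of the larger endpoints.

There are $2m+10\le r$ sinks for large $r$. If all coefficients equal $1$ over $\mathbb F_2$, every sink decodes. In particular, every minimum cut capacity equals $C$.

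**The cover.** Take an SLNC as in the theorem. For each variable of each hub or link, some sink sees that variable only through that edge. By Lemma 5(i), all coefficients of the hubs and links are therefore invertible maps of $\mathbb V$. After an invertible change of each main variable, the hub of $v$ carries $\sum_ix_{v,i}$, and the link of type $i$ between $u$ and $v$ carries

$$a_{u,v,i}\,x_{u,i}+a_{v,u,i}\,x_{v,i}$$

with invertible coefficients.

Let $K_0$ be the space of inputs supported on the free variables. Lemma 5(ii), applied to $r$ of the other variables, shows that $\mu$ is injective on $K_0$. So there is a linear map $\nu:\mathbb V^\omega\to\mathbb V$ with kernel $\mu(K_0)$. On inputs supported on the main variables, write

$$\nu(\mu(x))=\sum_{v,i}b_{v,i}\,x_{v,i}$$

with linear maps $b_{v,i}$ of $\mathbb V$.

Let fibre $v$ consist of the triples $(v,g,\sigma)$ with $g\in\mathbb V\setminus\{0\}$ and $\sigma\in\mathbb V$. Join $(u,g,\sigma)$ to $(v,g',\sigma')$ by an edge of type $i$ when $u\ne v$ and

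$$a_{u,v,i}\,g=a_{v,u,i}\,g',\qquad\sigma+b_{u,i}\,g=\sigma'+b_{v,i}\,g'.\tag{8}$$

These conditions are symmetric and define perfect matchings. We thus obtain an $(m,q(q-1))$-cover.

**A proper cycle is a leak.** Suppose that the vertices $(v_j,g_j,\sigma_j)$, with $j$ taken modulo $k$, form a proper cycle in which vertices $j$ and $j+1$ are joined by an edge of type $i_j$. Define a nonzero input $x$ by

$$x_{v_j,i_j}=g_j,\qquad x_{v_j,i_{j-1}}=-g_j,$$

with all other variables zero. This is well defined because the cycle is proper. All hubs carry zero. By (8), so do the $k$ links along the cycle, and

$$\nu(\mu(x))=\sum_j\big(b_{v_j,i_j}g_j-b_{v_{j+1},i_j}g_{j+1}\big)=\sum_j(\sigma_{j+1}-\sigma_j)=0 .$$

Hence there is $x'\in K_0$ with $\mu(x-x')=0$.

Wiretap the idle variables, the $10m-2k$ main variables that are zero in $x$, the hubs of $v_1,\dots,v_k$, and the first $k-1$ links along the cycle. These are $r$ edges. If they all carry zero, then $x_{v_1,i_k}$ and the free variables can be chosen arbitrarily, and they determine the other variables one after another along the cycle. So the corresponding set $K$ has size $q^\omega$. It contains the nonzero vector $x-x'$, contradicting Lemma 5(ii).

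The cover therefore has no proper cycle. Lemma 6 gives $2\ln q>cm/\ln m$ for large $r$, which proves the theorem. ∎

## V. A Lower Bound for Many Sinks

The next bound shows that the exponent of $\tau$ must grow with $C$. It adapts the random-hyperplane argument of Gopi, Guruswami and Yekhanin [14] for maximally recoverable codes.

**Theorem 7.** Let $C\ge4$, $\ell=\lfloor\sqrt C\rfloor$ and $n\ge2$. There is a network with smallest minimum cut capacity $C$ and $(n+1)(n+2)$ sinks on which every vector-linear SLNC of rate $\ell$ and security level $C-\ell$ satisfies

$$q\ge n^{\ell-1}/\ell .$$

*Proof.* Take a two-layer network with $\ell$ blocks of $\ell$ variables each, and $C-\ell^2$ idle variables. Write the variables of a block as $x_1,\dots,x_\ell$. For each $j<\ell$, introduce $n$ coding edges on $x_j,x_{j+1}$. These edges and the two variables occupy $n+2$ numbered *slots* at position $j$.

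For each parity and each pair of slot numbers, introduce a sink. In every block, it receives those two slots at every position of that parity. It also receives every variable not belonging to such a position. There are $(n+1)(n+2)$ sinks. All minimum cut capacities equal $C$, because over a large field the slots of a position can be made pairwise independent.

Take an SLNC as in the theorem. By Lemma 5(i), any two slots at position $j$ determine $(x_j,x_{j+1})$. Thus the $a$th coding edge there carries zero exactly when $x_{j+1}=\gamma_{j,a}x_j$, where each $\gamma_{j,a}$ is invertible, and so is each $\gamma_{j,a}-\gamma_{j,a'}$ with $a\ne a'$.

Choose one coding edge at each position of a block. The inputs supported on that block for which the chosen edges carry zero form a subspace of size $q$. There are $n^{\ell-1}$ such *special* subspaces. Any two of them intersect trivially, as one sees at a position where the choices differ.

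Let $\lambda$ be a uniformly random linear functional from $\mathbb V^\ell$ to the prime field. Lemma 5(ii), applied to all variables outside one block, shows that $\mu$ is bijective on that block. So the restriction of $\lambda\circ\mu$ to each block is uniformly random. The events that it vanishes on the special subspaces of the block have probability $1/q$ and are pairwise independent. By Chebyshev's inequality, the probability that none of them occurs is at most $(q-1)/n^{\ell-1}$.

Suppose that one of these events occurs in every block. Then $\lambda\circ\mu$ vanishes on a direct sum $K$ of special subspaces, one from each block. This space has size $q^\ell$. It is cut out by $\ell(\ell-1)$ coding edges and the idle variables, which are $C-\ell$ edges in all. Lemma 5(ii) forces $\lambda=0$. Hence

$$1-\frac{\ell(q-1)}{n^{\ell-1}}\le q^{-\ell}\le\frac1q ,$$

which gives $n^{\ell-1}\le\ell q$. ∎

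## VI. The Field Size for Flexible Rate and Security Level

For a network, consider the smallest order of a field over which it has a local-encoding-preserving family for the whole region. Let $q^*(C,\tau)$ be the maximum of this order over all networks with smallest minimum cut capacity $C$ and at most $\tau$ sinks.

**Corollary 8.** (i) For all sufficiently large $C$ and all $\tau\ge C$,

$$\Omega\Big(\frac C{\log C}\Big)\le\log_2q^*(C,\tau)\le(C-1)\log_2(2\tau).$$

(ii) For fixed $C\ge4$ and $\tau\to\infty$,

$$\Omega\big(\tau^{(\lfloor\sqrt C\rfloor-1)/2}\big)\le q^*(C,\tau)\le O\big(\tau^{C-2}\big).$$

Moreover, $q^*(3,\tau)=O(\tau)$.

*Proof.* Every interval $(y,2y]$ with $y\geq1$ contains a power of two, so the upper bounds follow from Lemma 1 and Theorem 2. For the lower bounds, apply Theorem 4 with $r=C-1$, and Theorem 7 with $n=\lfloor\sqrt\tau\rfloor-2$. ∎

The networks of Theorem 4 have binary multicast codes, so the construction of [6] serves their whole region with $C$ bits per symbol. For $r=C-1$, Theorem 4 shows that no linear scheme saves more than a factor $O(\log C)$ of these bits, even if it redesigns every node and serves only one pair.

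## VII. Conclusion

One code serves every pair of rate and security level over any field whose order exceeds a threshold depending only on $C$ and $\tau$. For fixed $C\ge3$, this threshold is $O(\tau^{C-2})$. Conversely, with at most $C$ sinks, security alone can raise the symbol length from one bit to $\Omega(C/\log C)$ bits.

The natural complete answer would be $\log q^*(C,\tau)=\Theta(C\log\tau)$ for all $\tau\ge2$, and we have not proved it. The factor $\log C$ lost in Lemma 6 parallels the $\log\log$ factor that remains open for rainbow cycles [12], [13]. For a bounded number $\tau\ge12$ of sinks, we obtain only $\log q^*=\Omega(\sqrt C)$. For fixed $C$, the exponent of $\tau$ is located only between about $\sqrt C/2$ and $C-2$. Our lower bounds do not cover nonlinear codes.
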